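\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\B}{\mathfrak B}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfd}{\mathfrak d}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[The basic construction without semisimplicity]{Cellularity and the Jones basic construction without semisimplicity}
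\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Goodman--Graber theorem on towers of algebras with a Jones basic construction to arbitrary commutative ground rings and arbitrary loop parameters. Generic semisimplicity is replaced by a rank condition, which is also necessary. Over an integral domain, if the loop parameters are non--zero and each quotient algebra is generically projective over its predecessor, the algebras admit cellular structures if, and only if, their Jones ideals are basic constructions. Under the original axioms we obtain cellularity in the strict sense of Graham and Lehrer, without inverting the loop parameter. All restricted and induced cell modules have cell filtrations, with one possible exception, which we compute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

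The Brauer, Birman--Wenzl--Murakami, Temperley--Lieb and partition algebras are cellular in the sense of Graham and Lehrer \cite{GL}. Each of these families is a tower $A_0\subseteq A_1\subseteq\cdots$ containing Jones elements $e_1,e_2,\dots$, and the quotients $Q_n=A_n/A_ne_{n-1}A_n$ form a simpler tower of cellular algebras. Goodman and Graber \cite{GG}, building on Wenzl's analysis of the Brauer algebras \cite{W}, axiomatized this situation. Their main theorem \cite[Theorem 3.2]{GG} asserts that $(A_n)$ inherits two properties from $(Q_n)$: cellularity, and coherence, meaning that restricted and induced cell modules have cell filtrations.

This theory has three limitations. First, it requires the algebras $A_n$ to be semisimple over the field of fractions $F$ of the ground ring. Second, it gives only a weakened form of cellularity, and its authors remark that their method does not appear to give the original, strict form. Third, Enyang and Goodman \cite{EG} found a mistake in the proof and repaired it with an additional hypothesis. In the principal examples the corrected theorem applies only after the loop parameter $\delta$ has been inverted, and bases over the generic ground ring are then recovered one family at a time. Generic semisimplicity and weak cellularity remain part of the framework of Bowman, Enyang and Goodman \cite{BEG}. The recent framework of Goodman and Wenzl \cite{GW} also assumes that $\delta$ is invertible.

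We address all three limitations. Theorem \ref{thm:rank} holds over any commutative ring and for any loop parameter, given a weak form of the relation $e_1e_2e_1=e_1$. It shows that $A_n$ is always spanned by elements indexed by pairs of paths on a branching diagram. As soon as $A_n$ has the corresponding rank, these elements form a cellular basis. Every restricted cell module then has a cell filtration. So does every induced cell module, except possibly for one module induced from $A_2$ to $A_3$, which has an explicit extra summand.

Theorem \ref{thm:equiv} gives a converse. Keep the axioms of \cite{GG}, but in place of the semisimplicity of $A_n^F$ assume only that $Q_{n+1}^F$ is projective over $Q_n^F$. This holds, for instance, for symmetric group algebras and for Hecke algebras of type $A$, at all parameters and in all characteristics. Then the algebras $A_n$ are cellular, for any cell data whatever, if and only if the maps
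\[
A_n\otimes_{A_{n-1}}A_n\longrightarrow A_{n+1}e_nA_{n+1},\qquad a\otimes b\mapsto ae_nb,
\]
are all isomorphisms. In particular, the original axioms of \cite{GG}, with nothing added, imply strict cellularity over the original ground ring (Corollary \ref{cor:GG}). Examples in Section \ref{sec:ex} show that the semisimplicity axiom cannot simply be deleted, that the exceptional summand does occur, and that the converse needs both projectivity and $\delta\ne0$.

The proof in \cite{GG} constructs cell modules of $A_{n+1}$ from those of $A_{n-1}$, and this can create torsion when $\delta$ is not invertible. We construct them directly from the cell modules of the $Q_m$, using abstract versions of the bimodules of half diagrams. The resulting layers are modeled on the inflations of K\"onig and Xi \cite{KX2}. The converse rests on a general fact about idempotents in cellular algebras (Proposition \ref{prop:idem}). Strictness comes from a second general fact (Proposition \ref{prop:strict}): weak and strict cellularity agree if $2$ is not a zero divisor, or if the algebra is generically semisimple. This was known when $2$ is invertible \cite[Remark 2.4]{GG}.

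Bijectivity of multiplication maps like the one above is a familiar condition in the theory of stratifying ideals \cite{CPS} and of towers of recollement \cite{CMPX}, and Lemma \ref{lem:tor} is a standard argument from that subject. For the Temperley--Lieb algebras, the description of induced cell modules as restrictions, with its exception at $\delta=0$, appears in the work of Ridout and Saint-Aubin \cite{RS}.

\section{Preliminaries}

Throughout, $R$ is a non--zero commutative ring. When $R$ is an integral domain, $F$ is its field of fractions and $M^F=M\otimes_RF$. An involution $*$ is an $R$--linear anti--automorphism whose square is the identity. It turns a left module $M$ into a right module $M^*$, and conversely. On $M\otimes M^*$ we put $(x\otimes y^*)^*=y\otimes x^*$.

\subsection{Cellularity}

\begin{definition}[\cite{GL,GG}]
A \emph{cell datum} for an $R$--algebra $A$ consists of an involution $*$, a finite partially ordered set $\La$, finite non--empty sets $\mathcal T(\la)$, and an $R$--basis $\{c^\la_{st}:\la\in\La,\ s,t\in\mathcal T(\la)\}$ such that
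\begin{equation}\label{eq:cell}
ac^\la_{st}\equiv\sum_v r^s_v(a)\,c^\la_{vt},\qquad (c^\la_{st})^*\equiv c^\la_{ts}\pmod{A^{>\la}}
\end{equation}
for $a\in A$. Here $r^s_v(a)\in R$ is independent of $t$, and $A^{>\la}$ is the span of the $c^\mu_{uv}$ with $\mu>\la$. The basis is \emph{strict} if $(c^\la_{st})^*=c^\la_{ts}$.
\end{definition}

The coefficients $r^s_v(a)$ define the cell module $\Delta^\la$. With $A^{\ge\la}$ defined in the obvious way, there is a bimodule isomorphism $A^{\ge\la}/A^{>\la}\cong\Delta^\la\otimes_R(\Delta^\la)^*$ commuting with $*$. We will recognize bases by the following well known fact.

\begin{lemma}\label{lem:rank}
If an $R$--module $M$ contains $d$ linearly independent elements, then any $d$ elements spanning $M$ form a basis.
\end{lemma}

\begin{proof}
Let $g:R^d\to M$ be surjective. There is a $d\times d$ matrix $f$ with $gf$ injective. As $f$ is injective, $\det f$ is not a zero divisor, by McCoy's theorem. If $g(x)=0$, then $gf(\operatorname{adj}(f)x)=0$. Hence $\operatorname{adj}(f)x=0$, so $\det(f)x=0$ and $x=0$.
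\end{proof}

\subsection{Weak and strict cellularity}

\begin{proposition}\label{prop:strict}
Let $A$ be cellular. Suppose that $2$ is not a zero divisor in $R$, or that $R$ is an integral domain and $A^F$ is semisimple. Then the cellular basis can be made strict by changing each $c^\la_{st}$ by an element of $A^{>\la}$.
\end{proposition}

\begin{proof}
Such changes preserve the ideals $A^{>\la}$, the basis property and \eqref{eq:cell}. Totally order each $\mathcal T(\mu)$. Fix $\la$, and assume inductively that $(c^\mu_{uv})^*=c^\mu_{vu}$ for all $\mu>\la$. For $s<t$, replace $c^\la_{ts}$ by $(c^\la_{st})^*$.

For a diagonal element $c=c^\la_{ss}$, write $f=c^*-c=\sum_{\mu>\la}\sum_{u,v}f^\mu_{uv}c^\mu_{uv}$. Since $f^*=-f$, we have $f^\mu_{uv}=-f^\mu_{vu}$. We claim that $f^\mu_{uu}=0$. This is clear if $2$ is not a zero divisor. In the semisimple case, the ideal $(A^{>\la})^F$ has an identity element $z$, which is central and $*$--invariant. Then $f=zf=(zc)^*-zc$ with $zc\in(A^{>\la})^F$, and the diagonal coefficients of such a difference vanish.

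Thus $f=x-x^*$, where $x=\sum_{\mu>\la}\sum_{u<v}f^\mu_{uv}c^\mu_{uv}$. Replace $c$ by the $*$--invariant element $c+x$.
\end{proof}

\begin{remark}
Some hypothesis is needed. Over a field $F$ of characteristic $2$, the algebra $F[x]/(x^3)$ with $x^*=x+x^2$ has the cellular basis $1,x,x^2$. It has no strict basis for this involution, since a strict basis with three elements is fixed elementwise by $*$.
\end{remark}

\subsection{Idempotents}
In this subsection, algebras and modules are finite dimensional over a field.

\begin{proposition}\label{prop:idem}
Let $A$ be cellular, let $e\in A$ be an idempotent, and put $B=eAe$. Suppose that $Ae$ and $eA$ are projective $B$--modules. Then the multiplication map $\beta:Ae\otimes_BeA\to AeA$ is bijective, and $A/AeA$ is cellular (or zero).
\end{proposition}

\begin{proof}
Refining the order on $\La$, we get $*$--invariant ideals $0=A^0\subset\cdots\subset A^r=A$ with $A^j/A^{j-1}=\Delta_j\otimes\Delta_j^*$. Consider the multiplication maps
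\[
\theta_j:U_j=Ae\otimes_Be\Delta_j\to\Delta_j,\qquad
\theta'_j:U'_j=\Delta_j^*e\otimes_BeA\to\Delta_j^*.
\]
Every simple $A$--module has a non--degenerate bilinear form with $\langle ax,y\rangle=\langle x,a^*y\rangle$ \cite[Sections 2 and 3]{GL}. So $e$ and $e^*$ have the same rank on each simple module, and $Ae\cong Ae^*$; compare \cite{KX1}. In particular $AeA$ is $*$--invariant. Now $\theta_j$ is the evaluation map $P\otimes_{\End P}\Hom_A(P,\Delta_j)\to\Delta_j$ for $P=Ae$, and $*$ carries $\theta'_j$ to the evaluation map for $P=Ae^*$. Therefore $\theta_j$ and $\theta'_j$ have the same rank and nullity, and $\dim e\Delta_j=\dim\Delta_j^*e$.

By projectivity,
\[
X_j=A^je\otimes_BeA,\qquad Y_j=Ae\otimes_BeA^j,\qquad Z_j=Ae\otimes_BeA^je\otimes_BeA
\]
define three filtrations of $Ae\otimes_BeA$ by subspaces, with $Z_j\subseteq X_j\cap Y_j$. Their $j$--th subquotients are $\Delta_j\otimes U'_j$, $U_j\otimes\Delta_j^*$ and $U_j\otimes U'_j$. The maps induced on subquotients by the inclusions and by $\beta$ are obtained by applying $\theta_j$ or $\theta'_j$ to the appropriate factors.

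We show by induction that $\theta_j$ is injective and $X_j\cap Y_j=Z_j$. Assume that $X_{j-1}\cap Y_{j-1}=Z_{j-1}$. If $\theta_j$ is not injective, choose non--zero $u\in\ker\theta_j$ and $u'\in\ker\theta'_j$. A lift of $u\otimes u'$ to $Z_j$ lies in $X_{j-1}\cap Y_{j-1}$ but not in $Z_{j-1}$, a contradiction. So $\theta_j$ and $\theta'_j$ are injective. Next let $w\in X_j\cap Y_j$. The class of $\beta(w)$ in $A^j/A^{j-1}$ lies in
\[
(\Delta_j\otimes\im\theta'_j)\cap(\im\theta_j\otimes\Delta_j^*)=\im\theta_j\otimes\im\theta'_j .
\]
Hence $\beta(w-w_0)\in A^{j-1}$ for some $w_0\in Z_j$. Injectivity of $1\otimes\theta'_j$ and $\theta_j\otimes1$ gives $w-w_0\in X_{j-1}\cap Y_{j-1}=Z_{j-1}$. This completes the induction.

It follows that $\beta$ induces injections $Z_j/Z_{j-1}\to A^j/A^{j-1}$. So $\beta$ is injective and $AeA\cap A^j=\beta(Z_j)$. Computing $\dim Ae$ from the two filtrations $A^je$ and $Ae\otimes_BeA^je$ gives
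\[
\sum_j\dim\Delta_j\,\dim e\Delta_j=\sum_j\dim U_j\,\dim e\Delta_j .
\]
Thus $\theta_j$ and $\theta'_j$ are bijective whenever $e\Delta_j\ne0$. The image of $AeA\cap A^j$ in $A^j/A^{j-1}$ is therefore everything if $e\Delta_j\neq0$, and zero otherwise. So the images of the $c^\la_{st}$ with $e\Delta^\la=0$ form a cellular basis of $A/AeA$, for the refined order.
\end{proof}

\begin{lemma}\label{lem:tor}
Let $J=J^2$ be an ideal of an algebra $B$, and let $M_B$ and ${}_BN$ be modules such that $MJ$ and $JN$ are projective. Put $M'=M/MJ$ and $N'=N/JN$, and suppose that $\Tor_1^{B/J}(M',N')=0$. Then $\Tor_1^B(M,N)=0$, and
\[
0\to M\otimes_BJN\to M\otimes_BN\to M'\otimes_{B/J}N'\to0
\]
is exact.
\end{lemma}

\begin{proof}
An extension of two $B/J$--modules is annihilated by $J^2=J$. So $\Ext^1$ between $B/J$--modules is the same over $B$ as over $B/J$. By vector space duality the same holds for $\Tor_1$, and $\Tor_1^B(M',N')=0$. As $MJ$ is projective, $\Tor_1^B(M,N')=0$. This gives the exact sequence and, as $JN$ is projective, the vanishing of $\Tor_1^B(M,N)$.
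\end{proof}

\subsection{Coherent towers and branching diagrams}\label{sec:branch}
A tower $R=Q_0\subseteq Q_1\subseteq\cdots$ of cellular algebras, with a common identity and consistent involutions, is \emph{coherent} if $\Res\Delta$ and $\Ind\Delta$ have filtrations by cell modules for every cell module $\Delta$ \cite{GG}. Restriction and induction always move one step in the tower.

Fix such a tower, and fix one such filtration for each restricted or induced cell module. Let $\La^{(0)}_m$ be the partially ordered set of $Q_m$, with $\La_0^{(0)}=\{\emptyset\}$, and write $|\la|=m$ for $\la\in\La^{(0)}_m$. Let $\omega(\la,\mu)$ be the number of subquotients labeled $\mu$ in the filtration of $\Res\Delta^\la$ if $|\mu|=|\la|-1$, or in that of $\Ind\Delta^\la$ if $|\mu|=|\la|+1$. Otherwise put $\omega(\la,\mu)=0$.

The \emph{branching diagram} $\B$ has $n$--th row
\[
\La_n=\{(\la,n): |\la|\le n,\ n-|\la|\text{ even}\},
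\]
and $\omega(\la,\mu)$ edges from $(\mu,n-1)$ to $(\la,n)$. We set $(\la,n)>(\mu,n)$ if $|\la|<|\mu|$, or if $|\la|=|\mu|$ and $\la>\mu$. Let $p(\la,n)$ be the number of paths from $(\emptyset,0)$ to $(\la,n)$, and put
\[
d_n=\sum_{(\la,n)\in\La_n}p(\la,n)^2 .
\]
Note that $p(\la,|\la|)=\rank\Delta^\la$. If $R$ is an integral domain and the $Q_n^F$ are semisimple, Frobenius reciprocity shows that $\omega$ is symmetric. Then $\B$ is the diagram obtained by reflections from that of $(Q^F_n)$, as in \cite[Section 2.5]{GG}.

\section{A framework without semisimplicity}

\subsection{Framework axioms}
Let $(A_n)_{n\ge0}$ and $(Q_n)_{n\ge0}$ be towers of $R$--algebras, each with a common identity, and let $e_n\in A_{n+1}$ for $n\ge1$. Put $I_0=I_1=0$, and $I_n=A_ne_{n-1}A_n$ for $n\ge2$. We assume the following throughout.
\begin{enumerate}
\item $(Q_n)$ is a coherent tower of cellular algebras, with $Q_0=R$.
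\item $\bigcup_nA_n$ has an involution $*$ preserving each $A_n$ and fixing each $e_n$.
\item $I_n\subseteq I_{n+1}$, and there are isomorphisms $A_n/I_n\cong Q_n$ compatible with the involutions and with the inclusions.
\item $e_n$ commutes with $A_{n-1}$, and $e_nA_ne_n\subseteq A_{n-1}e_n$.
\item $A_{n+1}e_n=A_ne_n$, and $x\mapsto xe_n$ is injective on $A_n$.
\end{enumerate}
The following conditions are assumed only where stated.
\begin{enumerate}
\item[(J)] $e_1\in e_1A_1e_2e_1$.
\item[(E)] $R$ is an integral domain, and $e_n^2=\delta_ne_n$ with $0\ne\delta_n\in R$ for all $n$.
\item[(P)] $R$ is an integral domain, and $Q_{n+1}^F$ is a projective $Q_n^F$--module for all $n$.
\end{enumerate}

\begin{remark}
The axioms of \cite[Section 3.1]{GG} amount to (1)--(5), (E), and split semisimplicity of every $A_n^F$. The compatibility with inclusions in (3) is implicit there, and is used in the proof. Condition (J) follows from the usual relation $e_1e_2e_1=e_1$. We will see that it also follows from the axioms of \cite{GG}.
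\end{remark}

We use the mirror image of (5) under $*$ without comment. By (4) and (5) there are surjections
\[
\beta_n:A_n\otimes_{A_{n-1}}A_n\to I_{n+1},\qquad a\otimes b\mapsto ae_nb .
\]
For $0\le m\le n$ with $n-m$ even, put $E_{m,n}=e_{m+1}e_{m+3}\cdots e_{n-1}$, with $E_{n,n}=1$. The factors commute with each other and with $A_m$. For $|\la|=m$ define the $A_n$--module
\[
\Delta^{(\la,n)}=A_nE_{m,n}\otimes_{A_m}\Delta^\la .
\]
Finally, let $\mfd$ be the ideal of $R$ with $e_1A_1e_1=\mfd e_1$, and put
\[
K=Q_3\otimes_{A_2}\Delta^{(\emptyset,2)} .
\]

\subsection{The main theorems}

\begin{theorem}\label{thm:rank}
Assume axioms \textup{(1)--(5)} and \textup{(J)}. Then each $A_n$ is spanned by $d_n$ elements. If each $A_n$ contains $d_n$ linearly independent elements, then the following hold.
\begin{enumerate}
\item[(i)] $A_n$ is cellular, with involution $*$, partially ordered set $\La_n$, cell modules $\Delta^{(\la,n)}$, and a basis indexed by pairs of paths on $\B$. The basis can be chosen strict if $2$ is not a zero divisor, or if $R$ is an integral domain and $A_n^F$ is semisimple.
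\item[(ii)] Every $\beta_n$ is an isomorphism.
\item[(iii)] For $n\ge1$, $\Res\Delta^{(\la,n)}$ has a filtration with one subquotient $\Delta^{(\mu,n-1)}$ for each edge from $(\mu,n-1)$ to $(\la,n)$.
\item[(iv)] If $(\la,n)\neq(\emptyset,2)$, then $\Ind\Delta^{(\la,n)}\cong\Res\Delta^{(\la,n+2)}$, so this module has a cell filtration. In the remaining case,
\[
\Ind\Delta^{(\emptyset,2)}\cong\Res\Delta^{(\emptyset,4)}\oplus K,\qquad\text{and}\qquad \mfd K=0 .
\]
\item[(v)] $I_n\Delta^{(\la,n)}$ equals $0$ if $|\la|=n$, equals $\mfd\Delta^{(\emptyset,2)}$ if $(\la,n)=(\emptyset,2)$, and equals $\Delta^{(\la,n)}$ otherwise.
\end{enumerate}
\end{theorem}

The rank hypothesis is plainly necessary for (i). The next theorem shows that, under (E) and (P), it is necessary for the existence of any cellular structure.

\begin{theorem}\label{thm:equiv}
Assume axioms \textup{(1)--(5)}, \textup{(E)} and \textup{(P)}. The following are equivalent.
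\begin{enumerate}
\item[(a)] Every $A_n^F$ has a cell datum, for some involution and some partially ordered set.
\item[(b)] Every $\beta_n$ is an isomorphism.
\item[(c)] $\dim_FA_n^F=d_n$ for every $n$.
\item[(d)] Condition \textup{(J)} and conclusions \textup{(i)--(v)} of Theorem \ref{thm:rank} hold over $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:GG}
Under the axioms of \cite[Section 3.1]{GG}, conclusions \textup{(i)--(v)} hold over $R$ with strict cellular bases, and $\B$ is the branching diagram of $(A_n^F)$. With these cell data, the tower $(A_n)$ is coherent if and only if $K=0$. This is the case if $\mfd=R$.
\end{corollary}

\begin{proof}
The quotients $Q_n^F$ of $A_n^F$ are semisimple, so (P) holds. A product of full matrix algebras is cellular, so (a) holds, and hence (d). The modules $(\Delta^{(\la,n)})^F$ are the simple $A_n^F$--modules, so (iii) gives the branching diagram. Since $0\ne\delta_1\in\mfd$, the module $K$ is torsion, whereas a module with a cell filtration is free over $R$. The remaining statements now follow from (iii) and (iv).
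\end{proof}

\section{Proof of the rank criterion}\label{sec:rank}

\subsection{The Jones relations}

\begin{lemma}\label{lem:jones}\mbox{}
\begin{enumerate}
\item If $e_k\in e_kA_ke_k$, then $e_k\in e_kA_ke_{k+1}e_k$.
\item Assume \textup{(J)}. For each $k\ge1$ there is an invertible $z_k\in A_k$, commuting with $A_{k-1}$, such that
\[
e_{k+1}e_ke_{k+1}=z_ke_{k+1},\qquad e_kz_k^{-1}e_{k+1}e_k=e_k .
\]
In particular, $e_k\in e_kA_ke_k$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_k=e_kye_k$ with $y\in A_k$. We have $e_k\in I_{k+2}=A_{k+1}e_{k+1}A_{k+1}$, so
\[
e_k=e_ky\,e_k\,ye_k\in e_kA_{k+1}e_{k+1}A_{k+1}e_k=e_kA_ke_{k+1}A_ke_k=e_kA_ke_{k+1}e_k .
\]

(2) By axioms (4) and (5), the first relation determines a unique $z_k\in A_k$. By uniqueness, $z_k^*=z_k$ and $z_k$ commutes with $A_{k-1}$. Suppose that $e_k=e_kwe_{k+1}e_k$ with $w\in A_k$; for $k=1$ this is (J). Multiplying on the right by $e_{k+1}$ gives $e_ke_{k+1}=e_kwz_ke_{k+1}$. Two applications of (5) give $wz_k=1$, and applying $*$ gives $z_kw^*=1$. Thus $w=z_k^{-1}$, which proves the second relation. Moreover $e_{k+1}(z_k^{-1}e_k)e_{k+1}=e_{k+1}$, so part (1) provides an element $w$ for $k+1$.
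\end{proof}

\subsection{Bimodules of half diagrams}
Assume (J) for the rest of this section. For $0\le m\le n$ with $n-m$ even, put
\[
H_{m,n}=A_nE_{m,n},\qquad V_{m,n}=H_{m,n}/H_{m,n}I_m,\qquad J_{m,n}=A_nE_{m,n}A_n .
\]
We set $V_{m,n}=0$ for all other $m$, and $J_{m,n}=0$ for $m<0$. Thus $V_{m,n}$ is an $A_n$--$Q_m$--bimodule, and $\Delta^{(\la,n)}=V_{m,n}\otimes_{Q_m}\Delta^\la$ for $|\la|=m$. The ideals $J_{m,n}$ increase with $m$, and $J_{n-2,n}=I_n$.

\begin{lemma}\label{lem:rot}
Let $0\le m<n$ with $n-m$ even. Right multiplication by $E_{m,n-2}$, and then by $e_{n-1}$, gives isomorphisms of $A_{n-1}$--$A_m$--bimodules
\[
H_{m+1,n-1}\longrightarrow A_{n-1}E_{m,n-2}\longrightarrow H_{m,n}.
\]
\end{lemma}

\begin{proof}
The second map is an isomorphism by axiom (5). The first is the identity if $m=n-2$. Otherwise, for $j=m+1,m+3,\dots,n-3$, put $Y_j=E_{m,j-1}E_{j+2,n-1}$. This element commutes with $e_j$, $e_{j+1}$ and $z_j$. By Lemma \ref{lem:jones}, right multiplication by $e_j$ is a bijection $A_{n-1}Y_je_{j+1}\to A_{n-1}Y_je_j$, whose inverse is right multiplication by $z_j^{-1}e_{j+1}$. We have
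\[
Y_{m+1}e_{m+2}=E_{m+1,n-1},\qquad Y_je_j=Y_{j+2}e_{j+3},\qquad Y_{n-3}e_{n-3}=E_{m,n-2},
\]
so these bijections compose to give the first map.
\end{proof}

\begin{lemma}\label{lem:branch}
For $n\ge1$ and $0\le m\le n$ with $n-m$ even, there is an exact sequence of $A_{n-1}$--$Q_m$--bimodules
\begin{equation}\label{eq:branch}
V_{m-1,n-1}\otimes_{Q_{m-1}}Q_m\xrightarrow{\ \alpha\ }V_{m,n}\longrightarrow V_{m+1,n-1}\longrightarrow0,
\end{equation}
where the first term is zero if $m=0$.
\end{lemma}

\begin{proof}
For $m=n$, take $\alpha$ to be the identity of $Q_n$. For $m<n$, put $H=H_{m+1,n-1}$. By Lemma \ref{lem:rot}, $V_{m,n}\cong H/HI_m$. This maps onto $V_{m+1,n-1}=H/HI_{m+1}$ with kernel $HI_{m+1}/HI_m$, which is zero if $m=0$. If $m\ge1$, then $HI_{m+1}=He_mA_m=H_{m-1,n-1}A_m$. So multiplication maps
\[
H_{m-1,n-1}\otimes_{A_{m-1}}(A_m/I_m)=V_{m-1,n-1}\otimes_{Q_{m-1}}Q_m
\]
onto the kernel.
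\end{proof}

\begin{lemma}\label{lem:span}
$\Delta^{(\la,n)}$ is spanned by elements $v_\mfs$ indexed by the paths $\mfs$ from $(\emptyset,0)$ to $(\la,n)$. If these elements are linearly independent, then conclusion \textup{(iii)} holds for $\Delta^{(\la,n)}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $m=|\la|$. Tensoring \eqref{eq:branch} with $\Delta^\la$ gives the exact sequence
\[
V_{m-1,n-1}\otimes_{Q_{m-1}}\Res\Delta^\la\to\Res\Delta^{(\la,n)}\to V_{m+1,n-1}\otimes_{Q_{m+1}}\Ind\Delta^\la\to0 .
\]
Apply right exactness to the chosen filtrations of $\Res\Delta^\la$ and $\Ind\Delta^\la$. We obtain a filtration of $\Res\Delta^{(\la,n)}$ with one subquotient for each edge from some $(\mu,n-1)$ to $(\la,n)$, and this subquotient is a homomorphic image of $\Delta^{(\mu,n-1)}$. Let the $v_\mfs$ be lifts of the images of the spanning elements of these modules. If the $v_\mfs$ are linearly independent, those images form bases of the subquotients. Then each of the surjections from the $\Delta^{(\mu,n-1)}$ is injective.
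\end{proof}

In this filtration the labels with $|\mu|=m-1$ come first. So it is order preserving, in the sense of \cite{GG2,EG}, if the chosen filtrations for $(Q_n)$ are.

\subsection{$A_n$ is cellular}
Write $E=E_{m,n}$. The element $aEb$ depends only on $aE$ and $Eb$, so $aE\otimes Eb\mapsto aEb$ defines a surjection $H_{m,n}\otimes_{A_m}H_{m,n}^*\to J_{m,n}$. It carries $H_{m,n}I_m\otimes H_{m,n}^*$ onto $J_{m-2,n}$. Hence it induces a surjective bimodule map
\[
\phi_{m,n}:V_{m,n}\otimes_{Q_m}V_{m,n}^*\longrightarrow J_{m,n}/J_{m-2,n},
\]
which commutes with $*$. For $|\la|=m$ we have
\begin{equation}\label{eq:layer}
V_{m,n}\otimes_{Q_m}(Q_m^{\ge\la}/Q_m^{>\la})\otimes_{Q_m}V_{m,n}^*\cong\Delta^{(\la,n)}\otimes_R(\Delta^{(\la,n)})^*,
\end{equation}
again compatibly with $*$. In particular, by right exactness and Lemma \ref{lem:span}, $V_{m,n}\otimes_{Q_m}V_{m,n}^*$ is spanned by $\sum_{|\la|=m}p(\la,n)^2$ elements.

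\begin{proposition}\label{prop:cell}
$A_n$ is spanned by $d_n$ elements. If $A_n$ contains $d_n$ linearly independent elements, then \textup{(i)} and \textup{(iii)} hold for this $n$, and $\beta_{n-1}$ is an isomorphism if $n\ge2$.
\end{proposition}

\begin{proof}
For $|\la|=m$, let $L^{\ge\la}$ and $L^{>\la}$ be the preimages in $J_{m,n}$ of
\[
\phi_{m,n}(V_{m,n}Q_m^{\ge\la}\otimes V_{m,n}^*)\qquad\text{and}\qquad\phi_{m,n}(V_{m,n}Q_m^{>\la}\otimes V_{m,n}^*).
\]
These are $*$--invariant ideals of $A_n$. The ideal $J_{m,n}$ is the sum of the $L^{\ge\la}$ with $|\la|=m$, and $L^{>\la}$ is the sum of the $L^{\ge\mu}$ with $(\mu,n)>(\la,n)$. By \eqref{eq:layer} there is a surjective bimodule map
\[
\Delta^{(\la,n)}\otimes_R(\Delta^{(\la,n)})^*\to L^{\ge\la}/L^{>\la}
\]
commuting with $*$. Let $c^\la_{\mfs\mft}\in L^{\ge\la}$ lift the image of $v_\mfs\otimes v_\mft^*$. By downward induction on $\La_n$, the $c^\mu_{\mfs\mft}$ with $(\mu,n)>(\la,n)$ span $L^{>\la}$, and all $d_n$ of these elements span $A_n$. They satisfy \eqref{eq:cell}, with coefficients taken from any expression of $av_\mfs$ in terms of the spanning elements.

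Suppose that $A_n$ contains $d_n$ linearly independent elements. By Lemma \ref{lem:rank}, the $c^\la_{\mfs\mft}$ form a cellular basis. A relation $\sum r_\mfs v_\mfs=0$ implies $\sum r_\mfs c^\la_{\mfs\mft}\in L^{>\la}$, so it is trivial. Hence $\Delta^{(\la,n)}$ is the cell module, and (iii) follows from Lemma \ref{lem:span}. The statement about strictness is Proposition \ref{prop:strict}.

Finally, let $W=A_{n-1}\otimes_{A_{n-2}}A_{n-1}$. For $0\le m\le n-2$ with $n-m$ even, let $W_m\subseteq W$ be the span of the elements
\[
aE_{m,n-2}\otimes b=a\otimes E_{m,n-2}b\qquad(a,b\in A_{n-1}),
\]
and put $W_m=0$ for $m<0$. By axiom (5), the displayed element depends only on $aE_{m,n}$ and $E_{m,n}b$. We get a surjection $H_{m,n}\otimes_{A_m}H^*_{m,n}\to W_m$, which carries $H_{m,n}I_m\otimes H^*_{m,n}$ into $W_{m-2}$. So $W_m/W_{m-2}$ is a quotient of $V_{m,n}\otimes_{Q_m}V_{m,n}^*$, and $W=W_{n-2}$ is spanned by $\sum_{|\la|<n}p(\la,n)^2$ elements. But $\beta_{n-1}$ maps $W$ onto $I_n=J_{n-2,n}$, which is free of this rank. So $\beta_{n-1}$ is bijective, by Lemma \ref{lem:rank}.
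\end{proof}

\subsection{Induced modules}

\begin{proposition}\label{prop:ind}
Conclusion \textup{(v)}, the isomorphisms in \textup{(iv)}, and the equality $\mfd K=0$ hold without any hypothesis on ranks.
\end{proposition}

\begin{proof}
Let $m=|\la|$. If $m=n$, then $\Delta^{(\la,n)}$ is a $Q_n$--module, and $H_{n,n+2}\cong A_{n+1}$ as $A_{n+1}$--$A_n$--bimodules. This gives (iv) and (v) in that case.

Let $m<n$. If $n\ge3$, then $e_{n-1}\in I_ne_{n-1}$ by Lemma \ref{lem:jones}, so $I_nH_{m,n}=H_{m,n}$. Otherwise $(m,n)=(0,2)$, and $I_2H_{0,2}=A_1e_1A_1e_1=\mfd H_{0,2}$. This proves (v).

Put $E=E_{m,n}$ and $N=A_{n+1}\otimes_{A_n}H_{m,n}$. Consider the $A_{n+1}$--$A_m$--bimodule maps
\[
H_{m+1,n+1}\xrightarrow{\ \sigma\ }N\xrightarrow{\ \pi\ }A_{n+1}E,\qquad\sigma(h)=h\otimes E,\quad\pi(a\otimes h)=ah .
\]
By Lemma \ref{lem:rot}, $\pi\sigma$ is an isomorphism and $A_{n+1}E\cong H_{m,n+2}$. So $N\cong H_{m,n+2}\oplus N/\im\sigma$.

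We claim that $\im\sigma=I_{n+1}N$. One inclusion holds because $H_{m+1,n+1}\subseteq I_{n+1}$. Conversely, $I_{n+1}N$ is spanned by the elements $ae_n\otimes h$ with $a\in A_n$ and $h\in H_{m,n}$. By Lemma \ref{lem:rot}, $h=h'E$ for some $h'\in H_{m+1,n-1}\subseteq A_{n-1}$. Then $ae_n\otimes h=\sigma(ah'e_n)$, proving the claim.

Tensoring with $\Delta^\la$ now gives
\[
\Ind\Delta^{(\la,n)}\cong\Res\Delta^{(\la,n+2)}\oplus\big(Q_{n+1}\otimes_{A_n}\Delta^{(\la,n)}\big).
\]
Since $Q_{n+1}I_n=0$, conclusion (v) shows that the last summand vanishes for $n\ge3$, and that it is annihilated by $\mfd$ for $n=2$.
\end{proof}

Propositions \ref{prop:cell} and \ref{prop:ind} together prove Theorem \ref{thm:rank}.

\section{Proof of the equivalence}

Assume (E) and (P). We first prove the equivalence over $F$, and then deduce (J) over $R$.

\subsection{The tower over the field of fractions}
The axioms are preserved by the flat extension $R\to F$. So in this subsection we suppose that $R=F$, and we rescale the $e_n$ to be idempotents. Then (J) holds by Lemma \ref{lem:jones}(1), and Section \ref{sec:rank} applies. In particular, each $A_n$ is finite dimensional.

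Let $m\le k\le n$ have the same parity, and put $E=E_{k,n}$. By repeated use of axioms (4) and (5), $x\mapsto xE$ is an isomorphism $A_k\to EA_nE$. It induces an isomorphism $V_{m,k}\cong EV_{m,n}$, and it shows that $J_{m,n}E=H_{k,n}J_{m,k}$. Multiplying $\phi_{m,n}$ on the right by $E$ therefore gives a surjection of right $A_k$--modules
\begin{equation}\label{eq:cut}
V_{m,n}\otimes_{Q_m}V_{m,k}^*\longrightarrow H_{k,n}J_{m,k}/H_{k,n}J_{m-2,k},
\end{equation}
which is bijective if $\phi_{m,n}$ is. Also, if $\bar E$ is the image of $E_{m,n}$ in $\bar A=A_n/J_{m-2,n}$, then
\begin{equation}\label{eq:corner}
\bar A\bar E=V_{m,n},\qquad\bar E\bar A=V^*_{m,n},\qquad\bar E\bar A\bar E\cong Q_m,
\end{equation}
and $\phi_{m,n}$ is the multiplication map $\bar A\bar E\otimes_{Q_m}\bar E\bar A\to\bar A\bar E\bar A$.

\begin{lemma}\label{lem:proj}
Suppose that $\dim A_k=d_k$ for all $k<n$. Then:
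\begin{enumerate}
\item Each $V_{m,n}$ is a projective right $Q_m$--module. If $n\ge1$, then
\begin{equation}\label{eq:split}
V_{m,n}\cong(V_{m-1,n-1}\otimes_{Q_{m-1}}Q_m)\oplus V_{m+1,n-1}
\end{equation}
as right $Q_m$--modules.
\item $\dim\Delta^{(\la,n)}=p(\la,n)$, and $\dim V_{m,n}\otimes_{Q_m}V^*_{m,n}=\sum_{|\la|=m}p(\la,n)^2$.
\item $\dim A_n=d_n$ if and only if every $\phi_{m,n}$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By the induction hypothesis, every $\phi_{m,n-1}$ is bijective.

We first show that the map $\alpha$ in \eqref{eq:branch} is injective. We may assume that $0<m<n$. With $H=H_{m+1,n-1}$, the map \eqref{eq:cut} is an isomorphism
\[
V_{m-1,n-1}\otimes_{Q_{m-1}}V^*_{m-1,m+1}\cong HI_{m+1}/HJ_{m-3,m+1}.
\]
Apply $-\otimes_{A_m}Q_m$. Since $V^*_{m-1,m+1}\cong A_m/I_{m-1}A_m$, the left side becomes the domain of $\alpha$. For the right side, $I_m^2=I_m$ gives $HI_{m+1}I_m=HI_m$. Moreover $HJ_{m-3,m+1}\subseteq HI_m$, because $J_{m-3,m+1}$ is zero for $m<3$ and equals $A_{m+1}e_me_{m-2}A_m$ otherwise. So the right side becomes $HI_{m+1}/HI_m$, which is the image of $\alpha$. The domain and image of $\alpha$ have equal dimension, so $\alpha$ is injective.

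By induction and (P), both outer terms of \eqref{eq:branch} are projective over $Q_m$. This proves (1). Now tensor \eqref{eq:split} with $\Delta^\la$. As the functors $V_{m\pm1,n-1}\otimes_{Q_{m\pm1}}-$ are exact, we get
\[
\dim\Delta^{(\la,n)}=\sum_{(\mu,n-1)\in\La_{n-1}}\omega(\la,\mu)\,p(\mu,n-1)=p(\la,n).
\]
The rest of (2) follows from \eqref{eq:layer} and the projectivity of $V_{m,n}$. Statement (3) follows from (2), since the $\phi_{m,n}$ are surjective.
\end{proof}

\begin{lemma}\label{lem:dim}
If $n\ge2$ and $\dim A_k=d_k$ for all $k<n$, then
\[
\dim A_{n-1}\otimes_{A_{n-2}}A_{n-1}=d_n-\dim Q_n .
\]
\end{lemma}

\begin{proof}
Put $[a,b]=\sum_m\dim V_{m,a}\otimes_{Q_m}V_{m,b}^*$. Expand the first factors of $[n,n-2]$ and the second factors of $[n-1,n-1]$ by \eqref{eq:split}. Both expansions give
\[
\sum_{|r-s|=1}\dim V_{r,n-1}\otimes_{Q_{\min(r,s)}}V^*_{s,n-2}.
\]
Hence $[n,n-2]=[n-1,n-1]=\dim A_{n-1}$.

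Let $M=H_{n-2,n}$, which is isomorphic to $A_{n-1}$ as a right $A_{n-2}$--module, and put $M_m=MJ_{m,n-2}$. The equality just proved shows that the surjections
\[
V_{m,n}\otimes_{Q_m}V_{m,n-2}^*\to M_m/M_{m-2}
\]
of \eqref{eq:cut} are all bijective.

Fix $m$, and put $B=A_{n-2}/J_{m-2,n-2}$ and $\bar M=M/M_{m-2}$. Let $\bar E\in B$ be the image of $E_{m,n-2}$, and let $J=B\bar EB$. By \eqref{eq:corner}, $\bar MJ\cong V_{m,n}\otimes_{Q_m}\bar EB$. This is a projective $B$--module, since $V_{m,n}$ is projective over $Q_m$. Moreover
\[
\bar M\otimes_BJ\bar M^*\cong\bar M\bar E\otimes_{Q_m}V_{m,n}^*\cong V_{m,n}\otimes_{Q_m}V_{m,n}^* .
\]
Apply Lemma \ref{lem:tor} to $\bar M$ and $\bar M^*$ for $m=n-2,n-4,\dots$ in turn. At the first step $B/J=0$, and each step supplies the vanishing of $\Tor_1$ needed for the next. We obtain
\[
\dim M\otimes_{A_{n-2}}M^*=\sum_{m\le n-2}\dim V_{m,n}\otimes_{Q_m}V_{m,n}^*=d_n-\dim Q_n . \qedhere
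\]
\end{proof}

\begin{proposition}\label{prop:field}
Let $n\ge2$, and suppose that $\dim A_k=d_k$ for all $k<n$. The following are equivalent: $A_n$ has a cell datum, for some involution; $\beta_{n-1}$ is bijective; $\dim A_n=d_n$.
\end{proposition}

\begin{proof}
The last two conditions are equivalent by Lemma \ref{lem:dim}, and they imply the first by Proposition \ref{prop:cell}. Suppose that $A_n$ is cellular. If $A_n/J_{m-2,n}$ is cellular, then Proposition \ref{prop:idem} applies to the image of $E_{m,n}$, by \eqref{eq:corner} and Lemma \ref{lem:proj}(1). It shows that $\phi_{m,n}$ is bijective and that $A_n/J_{m,n}$ is cellular. By induction on $m$, every $\phi_{m,n}$ is bijective. So $\dim A_n=d_n$, by Lemma \ref{lem:proj}(3).
\end{proof}

\subsection{Descent to the ground ring}
We return to the ring $R$ and the original elements $e_n$.

\begin{lemma}\label{lem:descent}
If $\beta_1^F$ and $\beta_2^F$ are injective, then \textup{(J)} holds over $R$.
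\end{lemma}

\begin{proof}
A map from a free $R$--module is injective if it becomes injective over $F$. Hence $I_2\cong A_1\otimes_RA_1$, and
\[
I_2\otimes_{A_1}I_2\cong A_1\otimes_RA_1\otimes_RA_1,\qquad ae_1b\otimes e_1c\longleftrightarrow a\otimes b\otimes c .
\]
Let $W_0$ be the image of this module in $W=A_2\otimes_{A_1}A_2$. By right exactness, $W/W_0$ has a filtration whose subquotients are homomorphic images of
\[
Q_2\otimes_{A_1}I_2,\qquad I_2\otimes_{A_1}Q_2,\qquad (Q_2\otimes_{Q_1}\Delta^\la)\otimes_R(Q_2\otimes_{Q_1}\Delta^\la)^*\quad(|\la|=1).
\]
These are free $R$--modules. By (P), $Q_2^F$ is projective over $A_1^F=Q_1^F$ on either side, so $A_2^F\to Q_2^F$ splits on either side. Hence all these surjections, and also $I_2\otimes_{A_1}I_2\to W_0$, become bijective over $F$. They are therefore bijective over $R$. Thus $W_0$ and $W/W_0$ are free, $W$ embeds in $W^F$, and $W\cap W_0^F=W_0$.

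Since $e_1\in I_3$, there is $w\in W$ with $\beta_2(w)=e_1$. Lemma \ref{lem:jones}, applied over $F$, gives $y\in A_1^F$ with $e_1=e_1ye_2e_1$. As $\beta_2^F$ is injective, $w=e_1y\otimes e_1$. Hence $w\in W_0$, that is, $1\otimes y\otimes1\in A_1\otimes_RA_1\otimes_RA_1$. Multiplying the three factors shows that $y\in A_1$. So $w=e_1y\otimes e_1$ holds in $W$, and applying $\beta_2$ gives (J).
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:equiv}]
Clearly (d) implies (a) and (b). We have $\dim A_k^F=d_k$ for $k=0,1$. So each of (a) and (b) implies (c), by Proposition \ref{prop:field} and induction on $n$. If (c) holds, the same proposition shows that every $\beta_n^F$ is bijective, so (J) holds by Lemma \ref{lem:descent}. Also, $A_n$ contains $d_n$ linearly independent elements. Theorem \ref{thm:rank} now gives (d).
\end{proof}

\section{Examples}\label{sec:ex}

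\subsection{Computing the ranks}\label{sec:dyck}
Suppose that $Q_m$ is free of rank $r_m$ over $Q_{m-1}$ for each $m\ge1$. Induction from $Q_m$ multiplies ranks by $r_{m+1}$. So $p(\la,n)=w_{m,n}\rank\Delta^\la$ for $|\la|=m$, where
\[
w_{0,0}=1,\qquad w_{m,n}=w_{m-1,n-1}+r_{m+1}w_{m+1,n-1},
\]
and $w_{m,n}=0$ unless $0\le m\le n$. Hence $d_n=\sum_mw_{m,n}^2\,r_1\cdots r_m$. Cutting paths at their midpoints identifies this sum with the total weight of the Dyck paths of length $2n$, where a step down from height $h$ has weight $r_h$. By Flajolet's formula \cite{F},
\[
\sum_{n\ge0}d_nt^n=\cfrac1{1-\cfrac{r_1t}{1-\cfrac{r_2t}{1-\cdots}}}\ .
\]
The sequences $(1,1,1,\dots)$, $(1,2,3,\dots)$ and $(1,1,1,2,1,3,\dots)$ give the Catalan numbers, the numbers $(2n-1)!!$, and the Bell numbers, respectively.

\subsection{Temperley--Lieb, Brauer and partition algebras}
Let $R$ be an integral domain and $\delta\in R$. These three towers satisfy axioms (1)--(5) and $e_1e_2e_1=e_1$ \cite[Sections 5.2, 5.3 and 5.7]{GG}. Their diagram bases have the cardinalities just listed, so Theorem \ref{thm:rank} applies without any information about their representation theory.

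Here $\Delta^{(\emptyset,2)}=Re_1$ and $\mfd=\delta R$. For the Temperley--Lieb and partition algebras, $K=R/\delta R$. For the Brauer algebras, $K$ is the reduction modulo $\delta$ of the module induced from the trivial module of $R\mathfrak S_2$ to $R\mathfrak S_3$. So $K$ vanishes if $\delta$ is a unit, has a cell filtration if $\delta=0$, and is a non--zero torsion module otherwise.

\begin{corollary}
With the cell data of Theorem \ref{thm:rank}, each of these three towers is coherent if and only if $\delta$ is zero or a unit. Otherwise, $\Ind\Delta^{(\emptyset,2)}$ is the only restricted or induced cell module without a cell filtration.
\end{corollary}

In particular, the exception in Theorem \ref{thm:rank}(iv) does occur over $\mathbb Z[\delta]$. This is the phenomenon behind the correction in \cite{EG}.

\subsection{Contour algebras}
Let $D$ be a cellular $R$--algebra with a unital $*$--invariant trace $\varepsilon$. Fix $\delta\in R$ and $1\le d\le\infty$. The contour algebra $C^d_n(D)$ is spanned by Temperley--Lieb diagrams whose strands of depth at most $d$ are labeled by elements of $D$; see \cite{CMPX} and \cite[Section 5.8]{GG}. Depth is measured from the left edge of the diagram, starting at $1$. Labels multiply along strands, and a loop labeled $a$ has the value $\delta\varepsilon(a)$. The cellularity theorem of \cite{GG} for these algebras requires $D$ to be generically semisimple and $\varepsilon$ to be non--degenerate. Neither is needed.

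\begin{corollary}
The conclusions of Theorem \ref{thm:rank} hold for $(C_n^d(D))_{n\ge0}$, for every such $R$, $D$, $\varepsilon$, $\delta$ and $d$.
\end{corollary}

\begin{proof}
Axioms (2)--(5) and the relation $e_1e_2e_1=e_1$ are checked in \cite[Section 5.8]{GG} without using the extra hypotheses. We have $Q_n\cong D^{\otimes\min(n,d)}$. This tower is coherent, since the regular module of $D$ has a cell filtration. In the notation of Section \ref{sec:dyck}, $r_h=\rank D$ for $h\le d$, and $r_h=1$ for $h>d$. Reading the boundary points of a diagram in cyclic order, starting from the left edge, gives a Dyck path. Strands of depth $h$ correspond to steps down from height $h$. So $C^d_n(D)$ is free of rank $d_n$.
\end{proof}

\subsection{The semisimplicity axiom cannot simply be deleted}
Let $R=F$ be any field and $\delta\ne0$. Let $D=F^3$, with the trivial involution and primitive idempotents $p_0,p_1,p_2$. Put $\varepsilon(p_0)=1$ and $\varepsilon(p_1)=\varepsilon(p_2)=0$. The algebra $C_n=C^1_n(D)$ has a basis of diagrams in which each strand of depth one is labeled by some $p_j$. Let $N_n$ be the span of those in which both $p_1$ and $p_2$ occur.

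In a product or partial closure of diagrams, a label $p_1$ or $p_2$ either survives or makes the result zero. So $N_n$ is a $*$--invariant ideal, $N_n\subseteq N_{n+1}$, and the map $\mathrm{cl}$ which closes the last strand takes $N_{n+1}$ into $N_n$. Put $A_n=C_n/N_n$. Since $\mathrm{cl}(xe_n)=x$ for $x\in C_n$, both $A_n\to A_{n+1}$ and $x\mapsto xe_n$ are injective. Every diagram spanning $N_n$ has a horizontal strand, so $Q_n=F^3$ for $n\ge1$.

Thus (P) holds, as do all the axioms of \cite{GG} other than semisimplicity of the $A_n$. But $\beta_1(p_1\otimes p_2)=p_1e_1p_2=0$. By Proposition \ref{prop:field}, $A_2$ is not cellular for any involution.

\subsection{Condition (E) is needed for the equivalence}
Let $T_n$ be the Temperley--Lieb algebra over a field $F$ with $\delta=0$. Put $A_0=F$, and $A_n=T_n\times T_n$ for $n\ge1$, with the elements $e_n$ embedded diagonally. Then $e_1A_1e_1=0$, and axioms (1)--(5), (J) and (P) hold, with $Q_n=F^2$ for $n\geq1$. Every $A_n$ is cellular. But $\beta_1$ maps a space of dimension $4$ onto one of dimension $2$. So (a) of Theorem \ref{thm:equiv} holds and (b) fails.

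\subsection{Condition (P) is needed for the equivalence}
We use the two--colored diagrams of Grimm and Martin \cite{GM}, over a field $F$. A diagram between two words in the colors red and blue consists of one Temperley--Lieb diagram on the red points and another on the blue points. Give red loops the value $0$ and blue loops the value $1$. Let $A_n$ be spanned by the diagrams between words of length $n+1$ that begin with red. Factoring diagrams into halves shows that $A_n$ is cellular, with cells indexed by the numbers $(a,b)$ of red and blue through strands.

The inclusion $A_n\to A_{n+1}$ appends a strand, summed over both colors. Let $e_n$ be the cup and cap in positions $n+1$ and $n+2$, summed over all colorings. Then $e_n^2=e_n$ and $e_ne_{n\pm1}e_n=e_n$. Axioms (2), (4) and (5) follow by reflecting, closing and bending strands, as for one color.

For $n\ge2$, the ideal $I_n$ is spanned by the diagrams that factor through a word of length $n-1$ beginning with red. These are the diagrams with $a+b\le n-1$ and $(a,b)\ne(0,n-1)$. Hence
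\[
Q_n\cong\prod_{j=0}^nM_{\binom nj}(D_j),\qquad D_1=F[x]/(x^2),\quad D_j=F\ \ (j\neq1),
\]
where $j+1$ is the number of red letters. Appending a blue strand shows that $Q_n\to Q_{n+1}$ is injective. The cell modules of $Q_n$ are exactly its simple modules, so $(Q_n)$ is coherent. Thus (1)--(5) and (E) hold.

The algebra $Q_1$ has three cell modules, each of dimension one. Inducing them to $Q_2$ gives modules of dimensions $3$, $3$ and $5$. Since $p(\emptyset,2)=3$, we get
\[
d_3-\dim Q_3=6^2+6^2+8^2=136 .
\]
On the other hand, the cells $(0,0)$, $(2,0)$ and $(1,1)$ of $I_3$ have $5$, $6$ and $8$ half diagrams, so $\dim I_3=125$. So (a) of Theorem \ref{thm:equiv} holds and (c) fails.

\end{document}
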